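\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\BUC}{{\rm BUC}}
\newcommand{\Dom}{{\operatorname{Dom}}}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title[A short proof of Schauder regularity in Hilbert spaces]{A short proof of Schauder regularity for semilinear stochastic equations in Hilbert spaces}
\author{Claude}
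\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Schauder theorems of Bignamini and Ferrari for the Kolmogorov equations of a semilinear stochastic equation in a separable Hilbert space. One change of measure replaces the derivatives of the flow, the Bismut--Elworthy--Li formulas and the interpolation spaces, and no dissipativity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\X$ is a real separable Hilbert space, whose scalar product and norm are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $W$ is a cylindrical Wiener process in $\X$, on a probability space $(\Omega,\mathcal{F},\PP)$ with a complete right continuous filtration. We deal with the equation with additive noise
\begin{equation}\label{spde}
\begin{cases}
dX(t,x)=\big[AX(t,x)+RG(X(t,x))\big]dt+RdW(t), & t>0;\\
X(0,x)=x\in\X.
\end{cases}
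\end{equation}
Here $A$ generates a strongly continuous semigroup, $R$ is a bounded operator and $G$ has three bounded derivatives, although $G$ itself may be unbounded. The mild solution defines the transition semigroup $P(t)f(x):=\E[f(X(t,x))]$. If $N$ is its weak generator on bounded and uniformly continuous functions then, by the definition of $N$, the stationary equation $\lambda u-Nu=f$, $\lambda>0$, is solved by
\begin{equation}\label{u}
u(x):=\int_0^{+\infty}e^{-\lambda t}P(t)f(x)\,dt,\qquad x\in\X.
\end{equation}
The evolution equation $\partial_tv=Nv+g$, $v(0,\cdot)=f$, has the mild solution
\begin{equation}\label{v}
v(t,x):=P(t)f(x)+\int_0^tP(s)g(t-s,\cdot)(x)\,ds,\qquad t\in[0,T],\ x\in\X.
\end{equation}
The main theorem of Bignamini and Ferrari \cite[Theorem 2.9]{BF} says that, along the directions of $H_R:=R(\X)$, the function $u$ is of class $2+\alpha$ whenever $f$ is $\alpha$-H\"older continuous. They also treat $\alpha=0$ and the function $v$.

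Following Da Prato and Lunardi \cite{DL}, results of this kind are deduced from the bounds
\begin{equation}\label{goal}
\|\D_R^kP(t)f\|_\infty\leq Ct^{(\alpha-k)/2}\|f\|_\alpha,\qquad t\in(0,1],\ k=1,2,3,
\end{equation}
where $\D_R$ and $\|\cdot\|_\alpha$ are the derivative and the H\"older norm along $H_R$. The work lies in proving \eqref{goal}. For $G\equiv0$ the semigroup is given by an explicit formula, which is used in \cite{CDP} for $R=\Id$, in \cite{CL} for the classical Ornstein--Uhlenbeck operator and in \cite{LR} for generalized Mehler semigroups. A nonlinear drift with $R=\Id$ is considered in \cite{DP}. In finite dimension Priola \cite{Pri} combines Malliavin calculus and the Girsanov theorem with an estimate of the distance between the solution and the deterministic flow. In our setting that distance may be infinite, because the stochastic convolution need not belong to $H_R$.

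In \cite{BF} the bounds \eqref{goal} are reached as follows. The flow $x\mapsto X(t,x)$ is differentiated three times, and three Bismut--Elworthy--Li formulas are derived. The derivatives of $P(t)f$ are estimated once for bounded $f$ and once for differentiable $f$. The two sets of estimates are then interpolated, after the H\"older space has been identified as a real interpolation space through a Lasry--Lions approximation (see also \cite{BFFZ}). The papers \cite{BF2,CeDP} on reaction-diffusion equations follow a similar scheme, with the Lipschitz functions as an endpoint.

Our purpose is to prove \eqref{goal} directly. A shift $h\in H_R$ of the initial point can be cancelled by time $t$ by a shift of the noise. This gives a formula for $P(t)f(x+h)$ in which $h$ appears only in a Girsanov density (Proposition \ref{shift}). The density has the form $(\Id-S(h))^{-1}\mathbf{1}$ for an explicit bounded operator $S(h)$, so all its derivatives follow from the Leibniz rule. The outcome is a single inequality, \eqref{key}, for the increments of $\D_R^kP(t)f$. It contains the uniform continuity of these derivatives, and at distance $\sqrt t$ it yields \eqref{goal} by the fundamental theorem of calculus. Sections \ref{S_mild} and \ref{S_semigroup} below thus take the place of \cite[Sections 3--5]{BF}. No result of \cite{BF} is used, and the only probabilistic tool that we add is the Girsanov theorem for bounded shifts. The dissipativity assumption of \cite{BF} turns out to be unnecessary.

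The ingredients are not new in themselves. Differentiating a Girsanov density is Bismut's method \cite{Bis}. Proposition \ref{shift} is a coupling by change of measure in the sense of Arnaudon, Thalmaier and Wang \cite{ATW}, and shifts that vanish linearly at the final time are a familiar way to obtain first order derivative formulas (see \cite{Wang}). Higher order derivatives are represented through couplings, for delay equations, in \cite{KS}. The series expansion of a stochastic exponential is classical, and bounding a derivative by oscillations is the argument behind Landau's inequality. The passage from \eqref{goal} to the regularity of $u$, by cutting \eqref{u} at $t=\|h\|_R^2$, is the one in \cite{BF,CL,LR}. What we add is the inequality \eqref{key} and the observation that it suffices.

Section \ref{S_hyp} contains the assumptions and the statement of the main theorem. The change of measure is performed in Section \ref{S_mild}, and \eqref{goal} is obtained in Section \ref{S_semigroup}. In Section \ref{S_main} we complete the proof, and then cover $\alpha=0$ and the evolution equation. Section \ref{S_ex} exhibits coefficients that satisfy our assumptions but not those of \cite{BF}.

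{\footnotesize
\subsection*{Notations}
For Banach spaces $Y$ and $Z$, $\LL^{(k)}(Y;Z)$ is the space of bounded $k$-linear maps from $Y^k$ to $Z$, with $\LL^{(0)}(Y;Z):=Z$ and $\LL(Y):=\LL^{(1)}(Y;Y)$. Norms of multilinear maps carry no subscript when the spaces are clear, and $\D^k$ is the $k$-th Fr\'echet derivative. The symbol $\BUC(\X;Y)$ stands for the bounded and uniformly continuous maps from $\X$ to $Y$, with the supremum norm $\|\cdot\|_\infty$, and $\BUC(\X):=\BUC(\X;\R)$. The bounded Borel functions on $\X$ form the space $B_b(\X)$. Statements of \cite{BF} are numbered as in the arXiv version.\par}

\section{Hypotheses and main results}\label{S_hyp}

The following conditions are in force in the whole paper.

\begin{hyp}\label{H}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The operator $R\in\LL(\X)$ is self-adjoint and $\langle Rx,x\rangle>0$ for $x\neq0$. Its range $H_R$ carries the Hilbert norm $\|h\|_R:=\|R^{-1}h\|$.
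\item The operator $A$ generates a strongly continuous semigroup $e^{tA}$ on $\X$. Its part $A_R$ in $H_R$, that is its restriction to $\{h\in\Dom(A)\cap H_R\,|\,Ah\in H_R\}$, generates a strongly continuous semigroup on $H_R$.
\item For some $\eta\in(0,1)$ and all $T>0$, the integral $\int_0^Tt^{-\eta}\,{\rm Trace}[e^{tA}R^2e^{tA^*}]\,dt$ is finite.
\item The map $G:\X\to\X$ is three times Fr\'echet differentiable, and $\D G$, $\D^2G$, $\D^3G$ are uniformly continuous and bounded by a constant $M$.
\end{enumerate}
\end{hyp}

\noindent These are \cite[Hypotheses 2.4]{BF} without the requirement that, for some $\zeta_R\in\R$,
\begin{equation}\label{diss}
\langle[A_R+R\D G(x)]h,h\rangle_R\leq\zeta_R\|h\|_R^2,\qquad x\in\X,\ h\in\Dom(A_R).
\end{equation}

The semigroup generated by $A_R$ is the restriction of $e^{tA}$. Indeed, for $h\in\Dom(A_R)$ the function $y(t)=e^{tA_R}h$ is a classical solution of $y'=Ay$ in $\X$, so it equals $e^{tA}h$, and $\Dom(A_R)$ is dense in $H_R$. We can therefore fix $B\geq1$ such that
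\[
\|R\|_{\LL(\X)}\leq B,\qquad \|e^{tA}\|_{\LL(\X)}\leq B,\qquad \|e^{tA}\|_{\LL(H_R)}\leq B,\qquad t\in[0,1].
\]
In particular $\|h\|\leq B\|h\|_R$. The letter $C$ denotes constants that depend only on $B$ and $M$. Any further dependence is shown by subscripts.

Besides the It\^o isometry we use two textbook facts.
\begin{enumerate}[\rm(a)]
\item \emph{Well-posedness} (\cite[Theorem 7.5 and Chapter 9]{DPZ}). For each $x\in\X$ there is a unique adapted process with continuous paths such that
\begin{equation}\label{mild}
X(t,x)=e^{tA}x+\int_0^te^{(t-s)A}RG(X(s,x))\,ds+\int_0^te^{(t-s)A}R\,dW(s),
\end{equation}
and $P(t+s)=P(t)P(s)$ on $B_b(\X)$. The law of the solution does not depend on the probability space or on the Wiener process. This is because \eqref{mild} is solved path by path, so that the solution is a fixed continuous function of the Gaussian process given by the last term.

\item \emph{The Girsanov theorem} (\cite[Theorem 10.14]{DPZ}, with the Novikov criterion and the It\^o formula). Let $\theta$ be a bounded predictable $\X$-valued process on $[0,t]$. Then
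\[
\mathcal{E}(\theta)(s):=\exp\left(\int_0^s\langle\theta(r),dW(r)\rangle-\frac12\int_0^s\|\theta(r)\|^2dr\right),\qquad s\in[0,t],
\]
is a continuous square integrable martingale,
\begin{equation}\label{ito}
\mathcal{E}(\theta)(s)=1+\int_0^s\mathcal{E}(\theta)(r)\langle\theta(r),dW(r)\rangle,
\end{equation}
and $W(s)-\int_0^s\theta(r)dr$ is a cylindrical Wiener process on $[0,t]$ under the probability $\mathcal{E}(\theta)(t)\PP$.
\end{enumerate}

The function spaces are those of \cite{BF}.

\begin{defi}
A function $f:\X\to\R$ is $k$ times $H_R$-differentiable if, for each $x\in\X$, the map $H_R\ni h\mapsto f(x+h)$ is $k$ times Fr\'echet differentiable at $0$. Its $k$-th derivative at $0$ is written $\D_R^kf(x)\in\LL^{(k)}(H_R;\R)$, and $\D^0_Rf:=f$. We say that $f\in\BUC_R^k(\X)$ if $\D_R^jf\in\BUC(\X;\LL^{(j)}(H_R;\R))$ for $j=0,\ldots,k$. For $\alpha\in[0,1)$ and a map $\Phi$ from $\X$ to a Banach space we put
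\[
[\Phi]_\alpha:=\sup_{x\in\X,\ h\in H_R\setminus\{0\}}\frac{\|\Phi(x+h)-\Phi(x)\|}{\|h\|_R^\alpha}.
\]
The space $\BUC_R^{k+\alpha}(\X)$ consists of the $f\in\BUC_R^k(\X)$ for which
\[
\|f\|_{k+\alpha}:=\sum_{j=0}^k\|\D_R^jf\|_\infty+[\D_R^kf]_\alpha<+\infty.
\]
\end{defi}

\noindent Notice that $\BUC_R^0(\X)=\BUC(\X)$ and $\|f\|_0\leq3\|f\|_\infty$. The main theorem reads as follows.

\begin{thm}\label{main}
Under Hypotheses \ref{H}, let $\lambda>0$, $\alpha\in(0,1)$ and $f\in\BUC_R^\alpha(\X)$. Then the function $u$ in \eqref{u} lies in $\BUC_R^{2+\alpha}(\X)$ and
\[
\|u\|_{2+\alpha}\leq C_{\lambda,\alpha}\|f\|_\alpha.
\]
\end{thm}

Its counterparts for $\alpha=0$ and for the function \eqref{v} are Theorems \ref{zyg} and \ref{evol}.

\section{$H_R$ shifts of the mild solution $\{X(t,x)\}_{t\geq0}$}\label{S_mild}

The only regularity of the flow that we need is Lipschitz continuity.

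\begin{lemm}\label{lip}
For each $T>0$ there is $L_T\geq1$ such that for $x,y\in\X$ and $h\in H_R$, almost surely and for all $t\in[0,T]$, the difference $X(t,x+h)-X(t,x)$ is in $H_R$ and
\begin{align}
\|X(t,y)-X(t,x)\|&\leq L_T\|y-x\|,\label{lipX}\\
\|X(t,x+h)-X(t,x)\|_R&\leq L_T\|h\|_R.\label{lipR}
\end{align}
The constant $L_1$ depends only on $B$ and $M$.
\end{lemm}

\begin{proof}
By \eqref{mild}, the process $\Delta(t):=X(t,y)-X(t,x)$ satisfies
\[
\Delta(t)=e^{tA}(y-x)+\int_0^te^{(t-s)A}R\big[G(X(s,y))-G(X(s,x))\big]ds,
\]
and the Gr\"onwall lemma gives \eqref{lipX}. The integrand is a continuous $H_R$-valued function of $s$, with $H_R$ norm at most $M\|e^{(t-s)A}\|_{\LL(H_R)}\|\Delta(s)\|$. Hence, for $y=x+h$, \eqref{lipX} implies \eqref{lipR} after enlarging $L_T$.
\end{proof}

Fix $t\in(0,1]$ and $c\in\{0,1/t\}$. The value $c=0$ will only serve for the initial datum of the evolution equation. For $x\in\X$, $h\in H_R$ and $s\in[0,t]$ put $\gamma(s):=(1-cs)e^{sA}$ and
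\begin{equation}\label{theta}
\theta_x(h)(s):=cR^{-1}e^{sA}h+G\big(X(s,x)+\gamma(s)h\big)-G(X(s,x)).
\end{equation}
The process $\theta_x(h)$ is adapted and continuous, and it is bounded because $G$ is Lipschitz continuous. So we can define the martingale $m_x(h):=\mathcal{E}(\theta_x(h))$.

\begin{prop}\label{shift}
For $f\in B_b(\X)$, $x\in\X$ and $h\in H_R$,
\begin{equation}\label{formula}
P(t)f(x+h)=\E\big[f\big(X(t,x)+\gamma(t)h\big)\,m_x(h)(t)\big].
\end{equation}
In particular, for $c=1/t$,
\begin{equation}\label{formula1}
P(t)f(x+h)=\E\big[f(X(t,x))\,m_x(h)(t)\big].
\end{equation}
\end{prop}

\begin{proof}
Let $Y(s):=X(s,x)+\gamma(s)h$. Add the identity
\[
\gamma(s)h=e^{sA}h-\int_0^se^{(s-r)A}R\big[cR^{-1}e^{rA}h\big]dr
\]
to \eqref{mild}. Since $G(X(r,x))-cR^{-1}e^{rA}h=G(Y(r))-\theta_x(h)(r)$, we find
\[
Y(s)=e^{sA}(x+h)+\int_0^se^{(s-r)A}RG(Y(r))\,dr+\int_0^se^{(s-r)A}R\big[dW(r)-\theta_x(h)(r)\,dr\big].
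\]
By (b), under the probability $m_x(h)(t)\PP$ the process $Y$ is a mild solution of \eqref{spde} starting from $x+h$. By (a), the law of $Y(t)$ under this probability is the law of $X(t,x+h)$ under $\PP$, which is \eqref{formula}. If $c=1/t$, then $\gamma(t)=0$.
\end{proof}

\section{$H_R$ derivatives of the transition semigroup $\{P(t)\}_{t\geq0}$}\label{S_semigroup}

In view of \eqref{formula1}, it is enough to differentiate the density. We keep $t\in(0,1]$ fixed and denote by $\mathcal{M}$ the Hilbert space of real continuous square integrable martingales $m$ on $[0,t]$, with norm $\|m(t)\|_{L^2(\Omega)}$. For $r\geq0$ and $j=1,2,3$ set
\[
\omega_j(r):=\sup_{\|a-b\|\leq L_1r}\|\D^jG(a)-\D^jG(b)\|,\qquad\omega:=\max\{\omega_1,\omega_2,\omega_3\}.
\]
Then $\omega\leq2M$, and $\omega(r)\to0$ as $r\to0$.

\begin{lemm}\label{density}
For each $x\in\X$ the map $m_x:H_R\to\mathcal{M}$ is of class $C^3$ near $0$. If $c=1/t$, its derivatives $\pi_k(x):=\D^km_x(0)\in\LL^{(k)}(H_R;\mathcal{M})$ satisfy, for $k=0,1,2,3$ and $x,y\in\X$,
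\begin{equation}\label{weights}
\|\pi_k(x)\|\leq Ct^{-k/2},\qquad\|\pi_k(x)-\pi_k(y)\|\leq Ct^{1-k/2}\omega(\|x-y\|).
\end{equation}
\end{lemm}

\begin{proof}
Let $\mathcal{A}$ be the Banach space of bounded predictable $\X$-valued processes on $[0,t]$, with the essential supremum norm on $[0,t]\times\Omega$. Since the derivatives of $G$ are uniformly continuous, for $j=0,1,2$ the remainder $\D^jG(a+b)-\D^jG(a)-\D^{j+1}G(a)(b,\cdot)$ is $o(\|b\|)$ uniformly in $a\in\X$. Moreover $\|\gamma(s)h\|\leq B^2\|h\|_R$. Hence \eqref{theta} defines a $C^3$ map $\theta_x:H_R\to\mathcal{A}$, with $\theta_x(0)=0$ and, for $j=1,2,3$,
\begin{equation}\label{dtheta}
\D^j\theta_x(0)(h_1,\ldots,h_j)(s)=\delta_{1j}\,cR^{-1}e^{sA}h_1+\D^jG(X(s,x))\big(\gamma(s)h_1,\ldots,\gamma(s)h_j\big),
\end{equation}
where $\delta_{1j}$ is the Kronecker symbol.

For $\theta\in\mathcal{A}$ and $m\in\mathcal{M}$ let $J(\theta)m:=\int_0^\cdot m(s)\langle\theta(s),dW(s)\rangle$. By the It\^o isometry,
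\[
\|J(\theta)m\|_{\mathcal{M}}^2=\E\int_0^tm(s)^2\|\theta(s)\|^2ds\leq t\|\theta\|_{\mathcal{A}}^2\|m\|_{\mathcal{M}}^2,
\]
so $J:\mathcal{A}\to\LL(\mathcal{M})$ is linear with norm at most $\sqrt t$. Therefore $S_x:=J\circ\theta_x$ is a $C^3$ map from $H_R$ to $\LL(\mathcal{M})$ which vanishes at $0$. By \eqref{dtheta} and \eqref{lipX}, for $j=1,2,3$,
\begin{equation}\label{dS}
\|\D^jS_x(0)\|\leq C\sqrt t\,(1+c\,\delta_{1j}),\qquad\|\D^jS_x(0)-\D^jS_y(0)\|\leq C\sqrt t\,\omega_j(\|x-y\|).
\end{equation}

Writing $\mathbf{1}$ for the martingale constantly equal to $1$, \eqref{ito} becomes
\begin{equation}\label{linear}
m_x(h)=\mathbf{1}+S_x(h)m_x(h).
\end{equation}
For $h$ near $0$ we have $\|S_x(h)\|<1$, and so $m_x(h)=(\Id-S_x(h))^{-1}\mathbf{1}$. Inversion is a smooth map on the invertible elements of $\LL(\mathcal{M})$, hence $m_x$ is $C^3$ near $0$. We have $\pi_0(x)=\mathbf{1}$ and, applying the Leibniz rule to \eqref{linear} and using $S_x(0)=0$,
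\begin{equation}\label{recursion}
\pi_k(x)(h_1,\ldots,h_k)=\sum_{\emptyset\neq I\subseteq\{1,\ldots,k\}}\D^{|I|}S_x(0)\big((h_i)_{i\in I}\big)\,\pi_{k-|I|}(x)\big((h_i)_{i\notin I}\big)
\end{equation}
for $k=1,2,3$. If $c=1/t$ then, as $t\leq1$, the two quantities in \eqref{dS} are at most $Ct^{-j/2}$ and $Ct^{1-j/2}\omega(\|x-y\|)$, respectively. Now \eqref{weights} follows by induction on $k$. Indeed, a term of \eqref{recursion} with $|I|=j$ has norm at most $Ct^{-j/2}t^{-(k-j)/2}$, and when $x$ is replaced by $y$ it changes by at most
\[
C\big(t^{1-j/2}\,t^{-(k-j)/2}+t^{-j/2}\,t^{1-(k-j)/2}\big)\omega(\|x-y\|).\qedhere
\]
\end{proof}

\begin{thm}\label{increments}
Under Hypotheses \ref{H}, let $f\in B_b(\X)$ and $t\in(0,1]$. Then $P(t)f$ is three times $H_R$-differentiable with bounded derivatives and, for $k=0,1,2,3$ and $x,y\in\X$,
\begin{multline}\label{key}
\|\D_R^kP(t)f(x)-\D_R^kP(t)f(y)\|\\
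\leq Ct^{-k/2}\Big(\|f(X(t,x))-f(X(t,y))\|_{L^2(\Omega)}+t\,\omega(\|x-y\|)\|f\|_\infty\Big).
\end{multline}
Moreover $P(t)$ maps $\BUC(\X)$ into $\BUC_R^3(\X)$ for every $t>0$.
\end{thm}

\begin{proof}
Take $c=1/t$. The functional $m\mapsto\E[f(X(t,x))m(t)]$ is linear and bounded on $\mathcal{M}$. By \eqref{formula1} and Lemma \ref{density}, the map $h\mapsto P(t)f(x+h)$ is $C^3$ near $0$ and
\[
\D_R^kP(t)f(x)(h_1,\ldots,h_k)=\E\big[f(X(t,x))\,\pi_k(x)(h_1,\ldots,h_k)(t)\big].
\]
The Cauchy--Schwarz inequality and \eqref{weights} give the boundedness and \eqref{key}. If $f\in\BUC(\X)$ then, by \eqref{lipX}, the right hand side of \eqref{key} tends to zero uniformly as $\|x-y\|\to0$. This proves the last claim for $t\leq1$, and the semigroup law extends it to all $t>0$.
\end{proof}

We now use \eqref{key} at distance $\sqrt t$.

\begin{prop}\label{holder}
Under Hypotheses \ref{H}, let $\alpha\in[0,1)$ and $f\in\BUC_R^\alpha(\X)$. Then
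\[
\|\D_R^kP(t)f\|_\infty\leq C\min\{1,t\}^{(\alpha-k)/2}\|f\|_\alpha,\qquad t>0,\ k=1,2,3.
\]
\end{prop}

\begin{proof}
Let $t\leq1$ and $\|h\|_R\leq\sqrt t$. By \eqref{lipR}, $|f(X(t,x+h))-f(X(t,x))|\leq L_1t^{\alpha/2}[f]_\alpha$ almost surely. Since also $t\omega\leq2Mt^{\alpha/2}$, \eqref{key} gives
\begin{equation}\label{osc}
\|\D_R^kP(t)f(x+h)-\D_R^kP(t)f(x)\|\leq Ct^{(\alpha-k)/2}\|f\|_\alpha,\qquad k=0,1,2,3.
\end{equation}
For $k=1,2,3$ and $\Phi_k:=\D_R^kP(t)f$, the fundamental theorem of calculus can be written as
\[
\Phi_k(x)(h,\cdot)=\Phi_{k-1}(x+h)-\Phi_{k-1}(x)-\int_0^1\big[\Phi_k(x+\sigma h)-\Phi_k(x)\big](h,\cdot)\,d\sigma.
\]
By \eqref{osc} the right hand side has norm at most $Ct^{(\alpha-k+1)/2}\|f\|_\alpha$. Taking the supremum over $\|h\|_R\leq\sqrt t$ and dividing by $\sqrt t$ we obtain the claim for $t\leq1$. For $t>1$ write $P(t)f=P(1)P(t-1)f$, and use the case $t=1$, $\alpha=0$ together with $\|P(t-1)f\|_0\leq3\|f\|_\infty$.
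\end{proof}

\section{Proofs of the main results}\label{S_main}

It remains to integrate in time, which we do as in \cite{BF,CL,LR}.

\subsection*{The stationary equation}
The bounds of Proposition \ref{holder} do not grow with $t$, so all $\lambda>0$ are treated at once.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi_t:=e^{-\lambda t}P(t)f$. We only use that $\varphi_t\in\BUC_R^3(\X)$, that $t\mapsto\varphi_t(x)$ is measurable for each $x$, and that
\begin{equation}\label{phi}
\|\varphi_t\|_\infty\leq Ke^{-\lambda t},\qquad\|\D_R^k\varphi_t\|_\infty\leq Ke^{-\lambda t}\min\{1,t\}^{(\alpha-k)/2},\quad k=1,2,3,
\end{equation}
where $K=C\|f\|_\alpha$. For $k\leq2$ these bounds are integrable on $(0,+\infty)$. So
\[
U_k(x)(h_1,\ldots,h_k):=\int_0^{+\infty}\D_R^k\varphi_t(x)(h_1,\ldots,h_k)\,dt,\qquad k=0,1,2,
\]
defines $k$-linear forms on $H_R$, with $U_0=u$ and $\|U_k\|_\infty\leq C_{\lambda,\alpha}K$. The integrands are measurable, being limits of difference quotients.

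If $\|x_n-y_n\|\to0$ and $h_1^n,\ldots,h_k^n$ are unit vectors of $H_R$, then dominated convergence gives $[U_k(x_n)-U_k(y_n)](h_1^n,\ldots,h_k^n)\to0$. Hence $U_k$ is uniformly continuous. By the Fubini theorem,
\[
U_{k-1}(x+h)-U_{k-1}(x)=\int_0^1U_k(x+\sigma h)(h,\cdot)\,d\sigma,\qquad k=1,2,\ h\in H_R.
\]
Therefore $u\in\BUC_R^2(\X)$ and $\D_R^ku=U_k$.

Finally let $r:=\|h\|_R>0$. Since $e^{-\lambda t}\max\{1,t\}^{3/2}$ is bounded, \eqref{phi} implies that $\|\D_R^k\varphi_t\|_\infty\leq C_\lambda Kt^{(\alpha-k)/2}$ for $k=1,2,3$ and all $t>0$. Thus
\begin{align*}
\|\D_R^2u(x+h)-\D_R^2u(x)\|&\leq C_\lambda K\left(2\int_0^{r^2}t^{(\alpha-2)/2}dt+r\int_{r^2}^{+\infty}t^{(\alpha-3)/2}dt\right)\\
&=C_\lambda K\left(\frac4\alpha+\frac2{1-\alpha}\right)r^\alpha.\qedhere
\end{align*}
\end{proof}

\begin{rmk}
The argument also removes from Theorem \ref{main} the two restrictions discussed in \cite[Remark 2.10]{BF}. First, $R$ may have a kernel. If $R^{-1}h$ denotes the preimage of $h$ orthogonal to $\ker R$, then $RR^{-1}h=h$, $\|R^{-1}h\|=\|h\|_R$ and $\|Rx\|_R\leq\|x\|$, and nothing else about $R^{-1}$ has been used. Second, uniform continuity may be replaced by continuity in the definition of the spaces. Indeed, if $f$ is bounded and continuous, the right hand side of \eqref{key} tends to zero as $y\to x$ by dominated convergence, and in the proof above one takes $y_n=x$.
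\end{rmk}

\subsection*{The case $\alpha=0$}
For bounded data the first derivative satisfies a Zygmund condition along $H_R$, as in \cite[Section 2 and Theorem 6.2]{BF}.

\begin{thm}\label{zyg}
Under Hypotheses \ref{H}, let $\lambda>0$ and $f\in\BUC(\X)$. Then $u\in\BUC_R^1(\X)$, $\|\D_Ru\|_\infty\leq C_\lambda\|f\|_\infty$ and
\[
\|\D_Ru(x+2h)-2\D_Ru(x+h)+\D_Ru(x)\|\leq C_\lambda\|f\|_\infty\|h\|_R,\qquad x\in\X,\ h\in H_R.
\]
\end{thm}

\begin{proof}
Now \eqref{phi} holds with $\alpha=0$ and $K=C\|f\|_\infty$. The bounds are integrable for $k\leq1$, so the previous proof gives $u\in\BUC_R^1(\X)$ and $\D_Ru=U_1$, with the stated bound. Let $r:=\|h\|_R>0$. The second difference of $\D_R\varphi_t$ with step $h$ is bounded both by $4\|\D_R\varphi_t\|_\infty$ and by $r^2\|\D_R^3\varphi_t\|_\infty$. So that of $\D_Ru$ is bounded by
\[
C_\lambda K\left(4\int_0^{r^2}t^{-1/2}dt+r^2\int_{r^2}^{+\infty}t^{-3/2}dt\right)=10\,C_\lambda Kr.\qedhere
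\]
\end{proof}

\subsection*{The evolution equation}
The next statement is \cite[Theorem 6.5]{BF}, again without \eqref{diss}.

\begin{thm}\label{evol}
Under Hypotheses \ref{H}, let $T>0$, $\alpha\in(0,1)$ and $f\in\BUC_R^{2+\alpha}(\X)$. Let $g:[0,T]\times\X\to\R$ be continuous, with $\{g(t,\cdot)\}_{t\in[0,T]}$ bounded in $\BUC_R^\alpha(\X)$. Then the function $v$ in \eqref{v} is continuous, $v(t,\cdot)\in\BUC_R^{2+\alpha}(\X)$ for all $t\in[0,T]$, and
\[
\sup_{t\in[0,T]}\|v(t,\cdot)\|_{2+\alpha}\leq C_{T,\alpha}\Big(\|f\|_{2+\alpha}+\sup_{t\in[0,T]}\|g(t,\cdot)\|_\alpha\Big).
\]
\end{thm}

\begin{proof}
We have $v(t,x)=\E[f(X(t,x))]+t\int_0^1\E[g(t-\sigma t,X(\sigma t,x))]d\sigma$. This is continuous by \eqref{lipX}, the continuity of the paths and dominated convergence. For fixed $t$, let $\varphi_s:=P(s)g(t-s,\cdot)$ if $s<t$ and $\varphi_s:=0$ otherwise. This family satisfies \eqref{phi} with $\lambda=1$ and $K=Ce^T\sup_s\|g(s,\cdot)\|_\alpha$, so the proof of Theorem \ref{main} applies to the integral in \eqref{v}.

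By the semigroup law and Theorem \ref{increments}, it remains to show that $\|P(t)f\|_{2+\alpha}\leq C\|f\|_{2+\alpha}$ for $t\in(0,1]$. We use \eqref{formula} with $c=0$. As for $\theta_x$ in Lemma \ref{density}, the uniform continuity of $\D_Rf$ and $\D_R^2f$ makes $h\mapsto f(X(t,x)+e^{tA}h)$ a $C^2$ map from $H_R$ to $L^2(\Omega)$. Its derivatives at $0$ are
\[
F_j(x):=\D_R^jf(X(t,x))(e^{tA}\cdot,\ldots,e^{tA}\cdot),\qquad j=0,1,2.
\]
A bounded map that is Lipschitz continuous along $H_R$ is $\alpha$-H\"older continuous along $H_R$. Hence $[\D_R^jf]_\alpha\leq C\|f\|_{2+\alpha}$ for $j\leq2$, and \eqref{lipR} gives $\|F_j\|_\infty+[F_j]_\alpha\leq C\|f\|_{2+\alpha}$. Next, $\omega_j(r)\leq ML_1r$ for $j=1,2$. So \eqref{dS} with $c=0$ and \eqref{recursion} show that $\pi_0,\pi_1,\pi_2$ are bounded and Lipschitz continuous in $x$, uniformly in $t$, whence $\|\pi_j\|_\infty+[\pi_j]_\alpha\leq C$ for $j\leq2$. By the Leibniz rule, for $k\leq2$,
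\[
\D_R^kP(t)f(x)(h_1,\ldots,h_k)=\sum_{I\subseteq\{1,\ldots,k\}}\E\Big[F_{|I|}(x)\big((h_i)_{i\in I}\big)\,\pi_{k-|I|}(x)\big((h_i)_{i\notin I}\big)(t)\Big].
\]
Each term is a scalar product of two bounded maps that are $\alpha$-H\"older continuous along $H_R$, and the estimate follows.
\end{proof}

\section{Example}\label{S_ex}

We check that \eqref{diss} is not a consequence of Hypotheses \ref{H}. Take $\X=\ell^2(\N;\R^2)$, a bounded sequence of positive numbers $(r_n)_{n\geq1}$ and any $G$ as in Hypotheses \ref{H}(iv). Define, with $A$ on its maximal domain,
\[
(Rx)_n:=r_nx_n,\qquad(Ax)_n:=n^2\Lambda x_n,\qquad\Lambda:=\begin{pmatrix}-1&4\\0&-1\end{pmatrix}.
\]
Since $\|e^{s\Lambda}\|\leq(1+4s)e^{-s}\leq8e^{-s/2}$ for $s\geq0$, the operator $A$ generates a strongly continuous semigroup on $\X$. It commutes with $R$, which is an isometry from $\X$ onto $H_R$, so (ii) holds. The trace in (iii) is at most a multiple of $\sum_{n\geq1}e^{-n^2t}\leq t^{-1/2}$, so (iii) holds for every $\eta\in(0,1/2)$. Thus Theorems \ref{main}, \ref{zyg} and \ref{evol} apply. However, if $h$ has $n$-th component $(1,1)$ and all the others equal to zero, then
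\[
\langle[A_R+R\D G(x)]h,h\rangle_R\geq\big(n^2-M\|R\|_{\LL(\X)}\big)\|h\|_R^2,
\]
and \eqref{diss} fails for every $\zeta_R$.

\end{document}
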